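\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hub}{\mathrm{hub}}
\newcommand{\spoke}{\mathrm{spoke}}
\newcommand{\Wst}{W_{\mathrm{stop}}}
\newcommand{\rH}{\mathsf{H}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rF}{\mathsf{F}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Five Actions Make Learning in Games Turing Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replicator dynamics on a matrix game can simulate a universal Turing machine.
The first proof bounded the number of actions by about $10^{17}$, and a recent construction uses $32$ per player.
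We show that five actions suffice.
One rational $5\times5$ game is Turing complete for replicator dynamics, for multiplicative weights with any bounded non-summable step sizes, for Follow-the-Regularized-Leader with any bounded regularizer, and for fictitious play.
For a simulation that works across these rules, five is optimal: we prove that no game with four actions admits one.
With a sixth action, convergence to Nash equilibrium becomes undecidable.
\end{abstract}

\section{Introduction}\label{sec:intro}
How complicated must a game be before the outcome of learning in it cannot be predicted?
\citet{AFP} proved that replicator dynamics on some symmetric matrix game is Turing complete.
They embedded the polynomial vector field of \citet{CMP} in a game with at most $\binom{76}{18}+1\approx1.2\times10^{17}$ actions.
They asked for a tight bound on the number of actions, and whether the multiplicative weights update (MWU) is Turing complete as well.

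The closest later work is that of \citet{Hirota}, who studies the probability that two players, initialized independently, converge to a given strict equilibrium.
By simulating machines, Hirota shows that this probability is noncomputable under replicator dynamics in a $32\times32$ game, and in a $3\times m$ game with $m<1.3\times10^{27}$.
The same paper obtains noncomputability for MWU in a finite game, which essentially answers the second question.

In this work we bring the number of actions down to five (Theorem~\ref{thm:main}).
The game is rational, and the same game and encoding serve every learning rule that stays within a constant of the best cumulative payoff.
This class contains replicator dynamics, MWU, Follow-the-Regularized-Leader (FTRL) and fictitious play.
We then prove that four actions cannot support such a simulation (Theorem~\ref{thm:four}), so the bound is tight for this class.
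We also obtain a $6\times6$ game in which learning converges to a Nash equilibrium exactly when the machine halts (Corollary~\ref{cor:nash}).

Two limits of these results should be stated at once.
First, the lower bound does not exclude a four-action game that is Turing complete for replicator dynamics alone.
Second, like \citet{AFP}, we treat symmetric play, in which both players start from the same strategy.
We therefore make no claim about Hirota's two-population probabilities.

Our proof builds on known ideas.
Near the boundary of the simplex, replicator dynamics is governed by piecewise linear maps in logarithmic coordinates \citep{GH,Chawanya,ADP,BP}.
Piecewise linear systems can compute with the digits of their coordinates \citep{Moore,KCG,AMP}.
\citet{Hirota} also combines these two facts, and controls errors by letting the scale grow geometrically.
The new difficulty is that five actions give only a planar return map with a handful of pieces, which leaves no room for a table of instructions.
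We arrange for this map to read a binary string, record it in reverse, and then apply one affine function $W\mapsto\gamma-\kappa W$.
The whole program is stored in the two rational numbers $\gamma$ and $\kappa$, and the memory of the machine is the \emph{length} of a periodic stretch of the string.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix Games and Learning Dynamics}\label{subsec:learning}
A symmetric matrix game is given by $A\in\reals^{m\times m}$, where action $i$ earns $(A\x)_i$ against a mixed strategy $\x\in\Delta^m$.
We write $\e_i$ for the pure strategies.
A learner keeps a vector $\y$ of \emph{scores}.
The \emph{deficit} of action $i$ is $d_i=\max_{i'}y_{i'}-y_i$, and an action with deficit zero is a \emph{leader}.

\begin{definition}\label{def:learner}
Let $C\ge0$. A \emph{$C$-learner} is a pair $(\x(t),\y(t))_{t\ge0}$, with $\x(t)\in\Delta^m$ measurable in $t$, such that for all $t$
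\[
\y(t)=\y(0)+\int_0^tA\x(t')\,dt',\qquad \sum_i x_i(t)\,d_i(t)\le C .
\]
A $0$-learner is called a \emph{best-response path}.
\end{definition}

A best-response path starts from every point, by the existence theorem for upper semicontinuous differential inclusions with compact convex values \citep{AC}.

Continuous-time FTRL plays a maximizer of $\langle\x,\y\rangle-\varphi(\x)$ for a regularizer $\varphi$.
Comparison with a leading pure strategy shows that it is a $C$-learner with $C=\sup\varphi-\inf\varphi$.
The entropic regularizer gives $x_i\propto\exp(y_i)$, which is replicator dynamics, $\dot x_i=x_i((A\x)_i-\x^\top A\x)$.
The choice $\varphi=0$ gives fictitious play.

In discrete time the update is $\y^{t+1}=\y^t+\eta_tA\x^t$, with $0<\eta_t\le\bar\eta$ and $\sum_t\eta_t=\infty$.
Holding $\x^t$ for a time $\eta_t$ turns this into a $C$-learner, with $C$ larger by $2\bar\eta\max|A_{ii'}|$.
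The entropic case is MWU, $x_i^{t+1}\propto x_i^t\exp(\eta_t(A\x^t)_i)$.

\subsection{Turing Machines}\label{subsec:TM}
Let $T$ be a Turing machine.
In the terminology of \citet{AFP}, a dynamical system \emph{simulates} $T$ if one can construct a point $p_s$ for each input $s$, and an open set $U_w$ for each finite word $w$, with the following property.
The trajectory of $p_s$ meets $U_w$ if and only if $T$ halts on $s$ with $w$ written around its head.
The system is \emph{Turing complete} if it simulates a universal machine.
We ask for more.
Below, a \emph{cone} is an open convex set of score vectors given by finitely many homogeneous rational inequalities in the differences $y_i-y_{i'}$.

\begin{definition}\label{def:robust}
A rational game $A$ is \emph{robustly Turing complete} if, for a universal machine $T$, there are rational vectors $\y_s$ computable from $s$, a cone $U$, and computable unions of cones $U_w$ with the following property.
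For each $C$ there is a computable function $\sigma_C$ such that every $C$-learner with $\y(0)=\sigma\y_s$ and $\sigma\ge\sigma_C(s)$
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item enters $U$ if and only if $T$ halts on $s$;
\item enters $U_w$ if and only if $T$ halts on $s$ with $w$ around its head.
\end{enumerate}
\end{definition}

We use the standard arithmetic form of a machine \citep{Minsky,Conway}.
Fix a counter machine that simulates a universal $T$, with the input and output tapes coded in counters.
Assign distinct odd primes to its states and counters, and let $b_0$ be their product.
Encode a configuration by an integer $N$: the prime of the state, times each counter prime raised to the value of that counter, times an arbitrary factor coprime to $b_0$.
One step multiplies $N$ by a positive fraction $f_a$ that depends only on $a=N\bmod b_0$.
The numerator and denominator of $f_a$ divide $b_0$, and $af_a\in\Z$.
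Let the halting state multiply $N$ by all the other primes, and put $f_a=1$ for $a=0$ and for unused residues.
Then $T$ halts if and only if $a=0$ eventually occurs, and from then on $N$ encodes the output.

\section{Turing Complete Dynamics on Five Actions}\label{sec:main}
We define the games in \S\ref{subsec:game}, explain how they read binary strings in \S\ref{subsec:read}, and program them in \S\ref{subsec:program}.
The main theorem follows in \S\ref{subsec:proof}.

\subsection{A Family of Games and Its Return Maps}\label{subsec:game}
Take parameters $S>2^{10}$, $\ell,r,k\in(0,2^{-10})$ and $z\in(3/4,1)$, and put
\[
g=\frac{4\ell}{1-r},\qquad \nu=1+\frac{kr}{1-r},\qquad
\beta=\frac{rS+(1-r)\ell}{S-k\ell},\qquad \chi=1-r+\beta k .
\]
The game is
\begin{equation}\label{eq:game}
A=-\begin{pmatrix}
0&2&-1&g&-g\\
-1&0&1&-g-\frac{k}{1-r}&g+\nu\\
1&-1&0&\frac{k}{1-r}&-\nu\\
-1&k(\frac12-z)&-\frac k4&0&S-k\ell\\
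\beta&\chi(z-\frac12)-r&\frac\chi4&-1&0
\end{pmatrix}.
\end{equation}
While action $i$ leads and is played, the deficits change at the rates in column $i$ of $-A$.
We call such a period a \emph{phase $i$}.
A switch from $i$ to $i'$ is \emph{strict} if no third action leads at that moment and both $\e_i$ and $\e_{i'}$ make $y_{i'}-y_i$ increase.

When action $1$ leads, define the \emph{scale} $\sigma$ and the coordinates $(\xi,\zeta)$ by
\[
\sigma=d_2+d_3,\qquad \sigma u=d_3+d_4,\qquad \sigma V=d_5+\beta d_4,
\]
where $u=\xi-k\zeta$ and $V=(1-r)\zeta+r\xi$.
All of these are constant during a phase $1$.
A \emph{round} runs from one phase $1$ to the next.

\begin{lemma}\label{lem:routes}
Let action $1$ be the only leader, with $|\xi|<2S$ and $-1/8<\zeta<2$.
Put $(\xi',\zeta')=\bigl(\frac{\xi-1}2,\frac{\zeta+z}2\bigr)$.
Under the conditions in a row of the table, a best-response path takes the listed route in the next round, and all its switches are strict.
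\begin{center}\small
\begin{tabular}{cllll}
\toprule
route&leaders&conditions&new $(\xi,\zeta)$&new scale\\
\midrule
$\rH$&$1,2,3,1$&$u>1,\ \ \xi'>k\zeta'$&$(\xi',\zeta')$&$2\sigma$\\
$\rD$&$1,4,5,3,1$&$u>0,\ \ \xi<\zeta,\ \ gV+\nu\xi<1$&$(S\xi,\ell\zeta)$&$\sigma$\\
$\rE$&$1,2,3,4,5,3,1$&$u>1,\ \ \zeta'>\frac12,\ \ 0<\zeta'-\frac{\xi'}k<\frac15$&$(S\xi',\,\zeta'-\frac{1-\ell}k\xi')$&$2\sigma$\\
$\rF$&$1,4,5,1$&$\xi>\zeta>0,\ \ gV+\nu\xi<1$&$(\xi+(S-1)V,\,\zeta-(1-\ell)V)$&$\sigma$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

The proof is a direct calculation, given in Appendix~\ref{a:routes}.
The next lemma, proved in Appendix~\ref{a:track}, transfers these maps to all learners.
A \emph{checkpoint} is a time at which action $1$ leads and every other deficit is at least $c\sigma$.

\begin{lemma}\label{lem:track}
For each route, fix a compact set of points $(\xi,\zeta)$ satisfying its conditions, and let $c>0$ be small enough.
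Suppose that a $C$-learner is at a checkpoint with $(\xi,\zeta)$ in one of these sets and $\sigma$ large.
Then it stays within $O(\log\sigma)$ of the best-response path for one round, which takes time $O(\sigma)$.
It ends at a checkpoint where $(\sigma,\sigma\xi,\sigma\zeta)$ is within $O(\log\sigma)$ of the value given by Lemma~\ref{lem:routes}.
\end{lemma}

Here and in \S\ref{subsec:proof}, implied constants may depend on the game and on $C$, but not on the input.

\subsection{Reading Binary Strings}\label{subsec:read}
In the coordinates
\[
X=\frac{\xi+1}{1-1/S},\qquad W=\frac{\ell}{1-\ell}\Bigl(1-\frac\zeta z\Bigr),
\]
the first two maps become
\[
\rH(X,W)=(X/2,\,W/2),\qquad \rD(X,W)=\bigl(S(X-1),\,\ell(1+W)\bigr).
\]
Let $h$ be a large odd integer, and let $\alpha$ be an integer much larger than $h$. Put
\begin{gather*}
j=20h,\qquad B=2^j,\qquad R=\tfrac12(\alpha+1)j,\qquad K=R-2h,\qquad J=3j-h,\qquad q=K-J,\\
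S=2^K,\qquad \ell=2^{-2h},\qquad \theta_0=1-\tfrac43\,2^{-h}.
\end{gather*}
We call $(r,z)$ \emph{admissible} if $0.43\le2^qr\le0.46$ and $|z-\theta_0|\le B^{-10}$.
The last parameter is
\begin{equation}\label{eq:k}
k=\frac{(S-1)(1-r)(1-\ell)}{S\,(1+(S-1)r)} .
\end{equation}
This choice makes the routes $\rE$ and $\rF$ together erase $X$ and replace it by a function of $W$.
That function has coefficients
\begin{equation}\label{eq:gk}
\gamma=\theta-(1-2^{-q})r+\frac{2^{-q}}{S-1},\qquad \kappa=2^{2h-q}(1-\ell)\theta,\qquad\text{where }\theta=(1-r)z .
\end{equation}

A \emph{text} is a number $Z\in(1/2,1)$ whose binary expansion has a distinguished digit $1$, the \emph{stop}, subject to two conditions.
Up to the stop, there are no $h$ consecutive ones, and successive ones are at most $2j$ places apart.
After the stop come $J-1$ zeros, then $h+2$ ones, then at least $j-4$ zeros.
The state is \emph{at} a given one of $Z$ if $X\in[1,2)$ and the fractional part of $X$ consists of the digits following that one.

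\begin{lemma}\label{lem:pass}
Let $(r,z)$ be admissible and let $Z$ be a text.
From $X=SZ$ and $0<\zeta<1$, a best-response path performs the following sequence of rounds, called a \emph{pass}.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $K-1$ rounds $\rH$ bring it to the first one of $Z$.
\item From each one before the stop, a round $\rD$ and $K-i$ rounds $\rH$ bring it to the next one, where $i$ is the distance between the two. They replace $W$ by $2^{i-R}(1+W)$.
\item The last $\rH$ of (b) is replaced by $\rE$, and then $q$ rounds $\rH$ and a round $\rF$ follow. The pass ends with $0<\zeta<1$ and
\[
X=S(\gamma-\kappa\Wst),
\]
where $\Wst$ is the value of $W$ that (b) assigns to the stop.
\end{enumerate}
The route conditions hold with a margin independent of $Z$, and the formula in (c) remains exact, if at each one up to the stop $X$ is off by at most $B^{-4}$ and $W$ by at most $B^{-20}$.
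\end{lemma}

\begin{proof}
By \eqref{eq:k}, $k=2^{-J}(2^qr)^{-1}(1+O(\ell))$, which is much smaller than $B^{-2}$.
At every one, $|W|\le2B^{-20}$, and so $\zeta$ is within $B^{-9}$ of $\theta_0$.

At a one before the stop, $1+B^{-2}-B^{-4}\le X\le2-2^{1-h}+B^{-4}$.
Hence $2k<\xi<\zeta$ and $gV+\nu\xi<1$, and route $\rD$ applies.
It gives $X=2^{K-i}X'$, where $X'$ is the value at the next one.
If that one is not the stop, the same lower bound on $X'$ shows that $\rH$ applies $K-i$ times.
This proves (b), and (a) is similar.

At the stop, $X=1+2^{-J}X_2$ with $X_2=2-2^{-h-1}+O(B^{-1})$.
So $\xi/k=2^{q+1}r\,(1+O(2^{-h}))$ lies in $[0.85,0.93]$, while $\zeta=1-O(2^{-h})$.
The preceding state has $\xi$-coordinate $1+2\xi$, and therefore $u>1$.
Thus $\rE$ applies to it, and produces $X=2^qX_2$ and $\zeta\in(0,1)$.
After $q$ rounds $\rH$ we have $X=X_2$, and $\zeta$ is again within $B^{-9}$ of $\theta_0$.
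Now $\xi=1-2^{-h-1}+O(B^{-1})>\zeta$, and $gV+\nu\xi<1$ because $g<5\cdot2^{-2h}$.
So $\rF$ applies, and it leaves $\zeta$ close to $\ell z$.

Let $(\xi,\zeta)$ be the point at the stop. The input to $\rF$ is
\[
\xi_2=-1+2^{-q}(S\xi+1),\qquad \zeta_2=z+2^{-q}\bigl(\zeta-z-\tfrac{1-\ell}{k}\xi\bigr),
\]
and its output has $\xi_3=(1+(S-1)r)\xi_2+(S-1)(1-r)\zeta_2$.
By \eqref{eq:k}, the coefficient of $\xi$ in $\xi_3$ vanishes.
Substituting $\zeta-z=-z(1-\ell)\Wst/\ell$ gives $X/S=(\xi_3+1)/(S-1)=\gamma-\kappa\Wst$.
\end{proof}

\subsection{Programming the Two Constants}\label{subsec:program}
A pass turns a gap of $i$ digits in $X$ into a gap of $R-i$ digits in $W$.
It therefore multiplies the length of a periodic stretch by a factor determined by the density of its ones.
We alternate between two types of text.
A \emph{hub} text always has the same periodic pattern, and the position of the stop within the period is $a=N\bmod b_0$.
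Multiplication by $\kappa$ converts this position into one of $b_0$ \emph{spoke} patterns.
The density of the spoke multiplies $N$ by $f_a$, up to a harmless factor, and the next multiplication by $\kappa$ restores the hub pattern.

Formally, a \emph{stage} is a pair $(\hub,N)$ or $(\spoke,N)$ with $N\ge1$.
The successor of $(\hub,N)$ is $(\spoke,N)$, and the successor of $(\spoke,N)$ is $(\hub,\pi_aN)$.
Here $\pi_a$ is $f_a$ times a positive integer coprime to $b_0$, so two stages perform one step of the counter machine.

\begin{lemma}\label{lem:program}
There are $h$, $\alpha$, an admissible rational pair $(r,z)$, multipliers $\pi_a$ as above, and an integer $M$ with the following properties.
Each stage has a computable length $n$ and a computable, finite, nonempty set of rational texts.
For each stage type, $n$ is an increasing affine function of $N$.
In a pass over a text of a stage whose successor has length $n^+$:
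\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The stop is digit $M+jn-1$, and at least $jn^+-6hn-O(1)$ rounds double the scale.
\item $\Wst=W^\infty+\omega(1+\delta)$ with $|\delta|\le2^{-4R}$. Here $W^\infty$ is rational and depends only on the type and on $a$, and $\omega$ is a fixed power of two times $B^{-n^+}$.
\item $\gamma-\kappa\Wst$ is within $2^{-M}B^{-n^+-6}$ of a text of the successor.
\item $2^R\Wst>3.5$ if $a=0$, and $2^R\Wst<2.5$ otherwise. The value $W^\infty_{\hub,0}$ differs from each of the other $2b_0-1$ values of $W^\infty$ by more than $10\omega$, for the $\omega$ of any stage.
\end{enumerate}
\end{lemma}

The construction is in Appendix~\ref{a:program}.

\subsection{Five Actions Suffice}\label{subsec:proof}

\begin{theorem}\label{thm:main}
There is a robustly Turing complete rational game $A\in\reals^{5\times5}$.
\end{theorem}

\begin{proof}
Let $A$ be the game \eqref{eq:game} with the parameters of Lemma~\ref{lem:program}.
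Fix $C$ and a small constant $\varepsilon>0$.
Say that a $C$-learner is \emph{ready} for a stage of length $n$ if it is at a checkpoint where $0<\zeta<1$, where $X/S$ is within $2^{-M}B^{-n-5}$ of a text of the stage, and where
\begin{equation}\label{eq:ready}
\sigma\ge\varepsilon^{-2},\qquad \frac{\log^2\sigma}{\sigma}\le\varepsilon B^{-n}.
\end{equation}
We claim that such a learner performs the pass of Lemma~\ref{lem:pass} and is then ready for the successor.

By Lemma~\ref{lem:track}, a round at scale $\sigma'$ perturbs $X$, $W$ and the logarithm of the scale by $O(\log\sigma'/\sigma')$.
Of any two consecutive rounds, at least one doubles the scale.
So these perturbations sum to $O(\log\sigma/\sigma)$, and the scale stays within a factor of two of its predicted value.
An error in $X$ is amplified by at most $O(B^n)$ before the stop.
The perturbations therefore contribute $O(\varepsilon)$ to the error in $X$ at each one, and the initial error contributes at most $B^{-5}$.
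Errors in $W$ are never amplified.
By induction on the rounds, the margins in Lemma~\ref{lem:pass} are respected and the pass is carried out.

Let $\sigma^+$ be the final scale.
The pass has $O(n)=O(\log\sigma)$ rounds, so $\log\sigma^+=O(\log\sigma)$.
Every doubling of the scale halves an earlier error in $W$, and route $\rD$ also shrinks it.
Each round thus contributes $O(\log\sigma^+/\sigma^+)$ to the error in $\Wst$.
Only a bounded number of rounds follow the stop, and the formula in Lemma~\ref{lem:pass}(c) does not involve the old $X$.
Hence the errors in $\Wst$ and in the final $X$ are both $O(\log^2\sigma^+/\sigma^+)$.

By \eqref{eq:ready}, $2^{6hn}=B^{0.3n}\le\sigma^{0.3}$.
Lemma~\ref{lem:program}(i) now gives $\sigma^+=\Omega(\sigma^{0.7}B^{n^+})$, and so
\[
\frac{\log^2\sigma^+}{\sigma^+}=O\Bigl(\frac{\log^2\sigma}{\sigma^{0.7}}\Bigr)B^{-n^+}\le\varepsilon B^{-n^+}.
\]
Thus \eqref{eq:ready} holds again, and both errors are $O(\varepsilon B^{-n^+})$.
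Together with Lemma~\ref{lem:program}(iii), this proves the claim for small $\varepsilon$.

\emph{Inputs.}
Let $N$ encode the initial configuration on input $s$, and let $Z$ be a text of $(\hub,N)$.
Define $\y_s$ by $y_1=0$, $d_2=d_3=1/2$ and $(X,W)=(SZ,0)$.
It is rational, and its deficits $d_2,\dots,d_5$ are bounded below uniformly in $s$.
A learner at $\sigma\y_s$ is ready once $\sigma$ exceeds a threshold that is computable from \eqref{eq:ready}.
It then runs through all the stages of the computation.

\emph{Halting.}
On the four routes, actions $3$ and $4$ lead together only at the switch $3\to4$ of route $\rE$.
The deficits at that switch are listed in Appendix~\ref{a:routes}, and they determine $\sigma$ and $\sigma\Wst$ linearly.
So there is a rational linear form $\psi$ in the score differences that equals $\sigma(\Wst-3\cdot2^{-R})$ there.
For a small rational $\eta>0$, put
\begin{equation}\label{eq:U}
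\phi(\y)=\tfrac12(y_3+y_4)+\eta\,\psi(\y),\qquad U=\{\y:\phi(\y)>y_i\text{ for all }i\}.
\end{equation}
We have $\max_iy_i-\phi(\y)=\frac12(d_3+d_4)-\eta\psi$.
By Lemma~\ref{lem:program}(iv) and compactness, this is $\Omega(\sigma)$ along every round of a pass with $a\ne0$.
It is $-\Omega(\sigma)$ near the switch $3\to4$ of a pass with $a=0$.
The learner is within $O(\log\sigma)$ of these paths, so it enters $U$ if and only if $T$ halts.

\emph{Outputs.}
For a multiple $N$ of $b_0$, let $\omega_N$ be the value of $\omega$ for $(\hub,N)$.
Let $U^N$ be the cone on which action $1$ is the only leader and
\[
1<\frac X2<1+\frac{B^{-2}}2,\qquad \frac12<\frac{W/2-W^\infty_{\hub,0}}{\omega_N}<2 .
\]
The first condition holds only in the phase $1$ that precedes a round $\rE$, and there $W/2$ is $\Wst$ up to $O(\varepsilon B^{-n^+})$.
By Lemma~\ref{lem:program}(ii) and (iv), the second condition then holds exactly in the stage $(\hub,N)$.
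Let $U_w$ be the union of the $U^N$ for which the output encoded by $N$ shows $w$ around the head.
\end{proof}

\section{Undecidable Phenomena in Small Games}\label{sec:undecidable}

\subsection{Replicator Dynamics and Multiplicative Weights}

\begin{corollary}\label{cor:mwu}
On one rational $5\times5$ game, replicator dynamics is Turing complete in the sense of \citet{AFP}, and so is MWU with any bounded step sizes of divergent sum.
The initial mixed strategies can be taken rational, and for MWU they depend on the step sizes only through an upper bound.
\end{corollary}

\begin{proof}
The map $x_i\propto\exp(y_i)$ identifies scores modulo constants with the interior of the simplex, so the sets $U_w$ become open sets of mixed strategies.
Take $\sigma=\sigma'\ln2$, where $\sigma'$ is a large integer with $\sigma'\y_s\in\Z^5$.
Then the initial strategy is rational.
The visits to $U$ and $U_w$ found above last for a time proportional to the scale, so the discrete iterates do not skip them.
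\end{proof}

\subsection{Convergence to Equilibrium}
Reaching a set is not the same as converging to an equilibrium, but one more action closes the gap.
By an equilibrium we mean a symmetric Nash equilibrium.

\begin{corollary}\label{cor:nash}
There is a rational $6\times6$ game, with strict equilibrium $\e_6$, in which every $C$-learner started from a sufficiently large multiple of a computable encoding of $s$ behaves as follows.
If $T$ halts on $s$, then $\x(t)\to\e_6$.
Otherwise neither $\x(t)$ nor its time average converges to the set of equilibria.
\end{corollary}

\begin{proof}
Extend $A$ by a sixth row with $A_{6i}=\phi(A\e_i)$ for $i\le5$, where $\phi$ is given by \eqref{eq:U}, and by the sixth column $\e_6$.
Start with $y_6=\phi(y_1,\dots,y_5)$.
Then $y_6=\phi(y_1,\dots,y_5)+\int_0^tx_6$ at all times.
While $d_6=\Omega(\sigma)$, each round adds $O(1)$ to this integral, for a total of $O(\log\sigma)$.
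So until a pass with $a=0$, the deficit $d_6$ remains $\Omega(\sigma)$, and the proofs of Lemma~\ref{lem:track} and Theorem~\ref{thm:main} are unchanged.

In the first pass with $a=0$, action $6$ overtakes action $3$ just before the switch $3\to4$.
This switch is strict, because $y_6-y_3$ increases at rate $k/8+O(\eta)$ under $\e_3$ and at rate $1$ under $\e_6$.
By the argument of Appendix~\ref{a:track}, all other deficits then grow forever at rate at least $1/2$.
Definition~\ref{def:learner} forces $\x(t)\to\e_6$.

If $T$ does not halt, then $\x(t)$ accumulates at $\e_1$, which is not an equilibrium since $A_{21}>A_{11}$.
At the checkpoints we have $t=O(\sigma)$ and $d_2=\Omega(\sigma)$, and action $2$ has received total weight $\Omega(\sigma)$.
The time average $\bar\x$ satisfies $A\bar\x=(\y(t)-\y(0))/t$.
It therefore gives weight $\Omega(1)$ to an action that is worse than the best response by $\Omega(1)$.
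\end{proof}

\section{Four Actions Do Not Suffice}\label{sec:four}
With four actions, best-response paths project to a two-dimensional sphere.
The following proof adapts to this setting the argument of \citet{AMP} for planar piecewise constant systems.

\begin{theorem}\label{thm:four}
No rational game with at most four actions is robustly Turing complete.
Indeed, none satisfies condition (i) of Definition~\ref{def:robust} for $C=0$.
\end{theorem}

\begin{proof}
By adding actions that always trail action $1$, we may assume $m=4$.
Fix $A$ and a cone $U$.
We give an algorithm that, for a rational starting point, correctly asserts either ``some best-response path meets $U$'' or ``some best-response path avoids $U$ forever''.
Under condition (i) all these paths agree, so the algorithm would decide the halting problem.

Work modulo constant vectors, in $\reals^3$.
The points with one leader form four \emph{cells}, and those with exactly two leaders form six \emph{walls}.
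The remaining set $\mathcal S$ consists of four rays and the origin.
By homogeneity, a correct assertion for one point of a ray is correct for the whole ray.
We build five correct assertions for $\mathcal S$ into the algorithm.

For each pair of actions, fix a rational symmetric equilibrium of their $2\times2$ subgame.
Construct a path by playing the leader in a cell, and the chosen equilibrium on a wall, each time until a new leader appears.
This gives a best-response path made of segments with rational endpoints.
If it meets $U$, reaches $\mathcal S$, or has an infinite segment, we can answer.

Suppose that none of this happens.
A segment inside a wall is infinite or ends in $\mathcal S$, so every segment after the first crosses a cell from one wall to a different wall.
If the path reaches the wall $\{i,i'\}$ from cell $i$, then $A_{i'i}>A_{ii}$.
So the chosen equilibrium is not $\e_i$, and the path continues into cell $i'$.
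Each wall is therefore crossed transversally, and always in the same direction.

Project the path radially to the unit sphere, where the walls become arcs.
The projection of a point determines the projection of its future, so the projected path is eventually periodic or simple.
In the second case, the Jordan curve theorem shows that its successive crossings of each arc are monotone along that arc.
On each arc, the next wall is a function that is constant on each of finitely many intervals.
Hence, in both cases, the sequence of walls is eventually periodic.

The points of a wall from which one full period has the given itinerary and avoids $U$ form finitely many rational intervals.
The crossings eventually stay in one of them.
So there are a crossing point $\y$, a convex rational sector $\Gamma$ of its wall, and a rational $2\times2$ matrix $\Lambda$ with the following properties.
From $\Gamma$, one period avoids $U$ and acts by $\Lambda$, and $\Lambda^i\y\in\Gamma$ for all $i\ge0$.
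The last property is decidable: it fails if $\Lambda$ has non-real eigenvalues, and otherwise it can be read from the closed form of $\Lambda^i$.
The algorithm searches for such a certificate while it constructs the path.

The durations of the periods satisfy a linear recurrence of order two, so we can decide whether their sum is finite.
If it is infinite, the path avoids $U$ forever.
If it is finite, the path converges to $\lim_i\Lambda^i\y$.
This point lies in the closures of two different walls, hence in $\mathcal S$.
We compute it and use the built-in assertion.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Five is the least number of actions at which a symmetric matrix game can simulate a universal machine independently of the learning rule.
The simulation is a statement about computability rather than efficiency, since the payoffs have very long descriptions and the running times are enormous.

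For replicator dynamics alone we have not determined the least number of actions.
With three actions the flow is planar, and five suffice by Corollary~\ref{cor:mwu}.
Theorem~\ref{thm:four} shows that a four-action construction could not be insensitive to the choice of regularizer in the sense of Definition~\ref{def:robust}.
It is also open whether the sixth action in Corollary~\ref{cor:nash} is needed.

\appendix

\section{Proof of Lemma~\ref{lem:routes}}\label{a:routes}
The definitions give
\[
\chi(S-k\ell)=S(1-r)\nu,\qquad \beta-r=\frac{\chi\ell}S,\qquad u+\frac{kV}{1-r}=\nu\xi,\qquad g(V-\xi)=4\ell(\zeta-\xi).
\]
Put $v=V-\beta u=\chi(\zeta-\ell\xi/S)$, and let $u',v'$ be the values of $u,v$ at $(\xi',\zeta')$.
Then $2u'=u-1-kz$ and $2v'=v+\chi z+\beta-r$.
On a switch $3\to1$ the deficits are $\sigma(0,1,0,u,v)$.

Normalize $\sigma=1$.
We list $(d_1,\dots,d_5)$ at each switch.
Each vector is obtained from the previous one by moving along the appropriate column of $-A$.
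Deficits are affine within a phase, so it suffices that every entry not displayed as $0$ is positive.

\emph{Route $\rH$.}
\begin{align*}
1\to2&:\ (0,\,0,\,1,\,u-1,\,v+\beta),\\
2\to3&:\ (2,\,0,\,0,\,2u'+k/2,\,2v'-\chi/2),\\
3\to1&:\ 2\,(0,\,1,\,0,\,u',\,v').
\end{align*}
Here $v+\beta>0$ because $d_5$ increases in phase $1$, and $2v'-\chi/2=\chi\bigl(\zeta+z-\frac12-\ell(\xi-1)/S\bigr)>0$.

\emph{Route $\rD$.} The conditions imply $0<\xi<V$ and $u<1$.
\begin{align*}
1\to4&:\ (0,\,1-u,\,u,\,0,\,V),\\
4\to5&:\ (gV,\,1-gV-\nu\xi,\,\nu\xi,\,0,\,0),\\
5\to3&:\ (4\ell(\zeta-\xi),\,1-4\ell(\zeta-\xi),\,0,\,(S-k\ell)\xi,\,0),\\
3\to1&:\ (0,\,1,\,0,\,S\xi-k\ell\zeta,\,\chi\ell(\zeta-\xi)).
\end{align*}
The last two entries are $u$ and $v$ at $(S\xi,\ell\zeta)$.

\emph{Route $\rF$.} The first two switches are those of $\rD$. Now $\xi>V$, so $d_1$ vanishes before $d_3$ in phase $5$:
\[
5\to1:\ (0,\,1-\nu(\xi-V),\,\nu(\xi-V),\,(S-k\ell)V,\,0).
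\]
The new values of $u$ and $V$ are $\nu(\xi-V)+(S-k\ell)V$ and $(rS+(1-r)\ell)V$, which agree with the table.

\emph{Route $\rE$.} Since $-k/4<u'<0$, the first two switches are those of $\rH$, but $d_4$ vanishes before $d_1$ in phase $3$. Put
\[
\tau=4\Bigl(\zeta'-\frac{\xi'}k\Bigr)\in\Bigl(0,\frac45\Bigr),\qquad V_1=\frac{(1-r)\nu\xi'}k,\qquad \tau_1=\tau+\frac{4\ell(1-k)\xi'}k .
\]
After division by the new scale $2$, the deficits are
\begin{align*}
3\to4&:\ (\tau,\,1-\tau,\,0,\,0,\,V_1),\\
4\to5&:\ (\tau+gV_1,\,1-\tau-gV_1-\nu\xi',\,\nu\xi',\,0,\,0),\\
5\to3&:\ (\tau_1,\,1-\tau_1,\,0,\,(S-k\ell)\xi',\,0),\\
3\to1&:\ (0,\,1,\,0,\,S\xi'-k\zeta'+(1-\ell)\xi',\,\chi\tau_1/4).
\end{align*}
Positivity follows from $0.3<\xi'/k<1.5$ and the bounds on $S$, $k$, $\ell$ and $r$.
The last two entries are $u$ and $v$ at $(S\xi',\zeta'-(1-\ell)\xi'/k)$.

Finally, each of the eight switches $i\to i'$ above has $A_{i'i}>0>A_{ii'}$.
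As the diagonal of $A$ is zero, they are strict. \qed

\section{Proof of Lemma~\ref{lem:track}}\label{a:track}
Definition~\ref{def:learner} gives $x_i\le C/d_i$.
Consider one phase of the best-response path, with leader $i$, previous leader $i^-$ and next leader $i^+$.
In the first and last phases, one of the latter two is absent.
By Lemma~\ref{lem:routes} and compactness, the remaining deficits are at least $c'\sigma$ throughout the phase, and the phase lasts at least $c'\sigma$, for some $c'>0$.
By strictness, $\e_i$ makes $d_{i^-}$ increase and $d_{i^+}$ decrease at fixed positive rates.

Fix a large constant $L$.
Assume inductively that the learner is within $O(\log\sigma)$ of the start of the phase, with leader $i$ and $d_{i^-}\ge L$.
As long as $d_{i^+}\ge L$ and the remaining deficits exceed $c'\sigma/2$, the weight outside $i$ is $O(C/L)$.
So $d_{i^-}$ increases and $d_{i^+}$ decreases at no less than half their nominal rates.
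Over a time $O(\sigma)$ this gives
\[
\int(1-x_i)\,dt\le\int\Bigl(\frac C{d_{i^-}}+\frac C{d_{i^+}}+O\Bigl(\frac1\sigma\Bigr)\Bigr)dt=O(\log\sigma).
\]
The learner thus follows the segment to within $O(\log\sigma)$.
In particular the remaining deficits do stay above $c'\sigma/2$, and $d_{i^+}$ falls to $L$ within $O(\log\sigma)$ of the switch.

While $|y_{i^+}-y_i|\le L$, the weight outside $\{i,i^+\}$ is $O(1/\sigma)$.
Both $\e_i$ and $\e_{i^+}$ make $y_{i^+}-y_i$ increase, so this difference passes from $-L$ to $L$ in time $O(1)$.
This is the inductive hypothesis for the next phase.
A route has at most seven phases.
If $c$ is small, the final phase contains a point at which all deficits other than $d_1$ exceed $2c$ times the new scale, and near it the learner is at a checkpoint. \qed

\section{Proof of Lemma~\ref{lem:program}}\label{a:program}

\subsection*{Constants}
Put $b=5b_0$ and $\bar G=2b^5$. Take $h$ odd and large, with $2^{h/10}>4b_0$.
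For $0\le a<b_0$, define integers $G_a\in(\bar G-b^3,\bar G]$ and numbers $G_a^+$ by
\[
2G_a\equiv b(f_a-1)\pmod{b^3},\qquad G_a^+=b(\bar G-G_a)+aG_a/b_0 .
\]
Since $af_a\in\Z$ and $b_0$ is odd, $G_a^+$ is an integer.
Also $0\le G_a^+\le b^4+(1-1/b_0)G_a\le G_a$.

Take $\alpha\equiv1\pmod{b^3\prod_aG_a}$, large in terms of $b$ and $h$, and put
\[
\pi_a=\alpha^2+(\alpha+1)G_a/b .
\]
Then $b\pi_a\equiv bf_a\pmod{b^3}$, so $\pi_a/f_a$ is an integer congruent to $1$ modulo $b_0$. Finally, set
\[
n_0=\alpha(b^2+1)+b\bar G,\qquad \mu=(\alpha-1)n_0+b\bar G,\qquad M=j(\mu+\alpha)+q-2h+(h+1)R .
\]
The length of $(\hub,N)$ is $n=n_0+5N$, and that of $(\spoke,N)$ is $n=\alpha(b^2+1+5N)$.
In both cases $n\equiv1+5a\pmod b$.
For a spoke, moreover, $n\equiv\alpha(1+5a)\pmod{\alpha b}$.

\subsection*{Periodic patterns}
Group binary digits into \emph{cells} of $j$ digits, so that an integer $c$ in cell $i$ contributes $c\,2^{-M}B^{-i}$.
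The hub pattern has $c_i=10=1010_2$ in the \emph{special} cells $i\equiv1\pmod b$, and $c_i=6=0110_2$ in all other cells.

For each $a$, choose a set $\mathcal D_a$ of $G_a$ integers $d\equiv5a\pmod{2b}$ with $2b\le|d|\le\alpha/4$, exactly $G_a^+$ of them positive.
Let $\mathcal D$ be their union.
The pattern of a spoke of length $n$ is $c_i+3u_i$.
Here $u$ has period $\alpha b$, and its nonzero values are
\[
u_{n-d}=u_{n-d+\alpha+b}=1,\qquad u_{n-d+b}=u_{n-d+\alpha}=-1\qquad(d\in\mathcal D).
\]
These indices are distinct modulo $\alpha b$, and each is at distance at least $b$ from every multiple of $\alpha$.
The pattern depends on $N$ only through $a$.

The numbers $6\pm3$ have two ones in binary, while $10\pm3$ have three.
The cells $n-d$ and $n-d+b$ are special exactly when $d\in\mathcal D_a$.
The other two modified cells are congruent to $2$ modulo $5$, and so are never special.
Hence the cells $1,\dots,n$ contain $2n+2G$ ones, where $G$ counts the pairs of modified special cells among them.

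For a hub, $G=0$.
For a spoke, write $N=b_0N_1+a$, so that $n=\alpha b(b+N_1)+\alpha(1+5a)$.
A positive $d\in\mathcal D_a$ contributes $b+N_1+1$ pairs, and a negative one contributes $b+N_1$.
Thus
\[
G=(b+N_1)G_a+G_a^+=b\bar G+G_aN/b_0 .
\]
Substitution shows that, for both types, the successor has length
\begin{equation}\label{eq:next}
n^+=\alpha n+(\alpha+1)G-\mu .
\end{equation}

\subsection*{Texts}
Let $\theta_1=(1-\ell)\theta_0$ and $\rho=(2^{h+2}-1)B^{-3}-6(B^{-1}+B^{-2}+B^{-3})$.
The \emph{body} of a stage is its pattern on the cells $i\ge-2$, with three changes.
\begin{itemize}[itemsep=0pt]
\item \emph{Junction.} Add $4$ to cell $0$, changing it from $6$ to $10$. This moves its upper one a place to the left.
\item \emph{Burst.} Add $-2\theta_1\,2^{-M}B^{-(n-\alpha)}$. We have $1-\theta_1=2^{-2h}+2^{-h}\sum_{i=0}^{h-1}4^{-i}$, and $h$ is odd. So this changes cell $n-\alpha$ from $6$ to $4$, and writes $h+1$ ones, at most three in a row, in the first $3h$ places of the next cell.
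\item \emph{Marker.} Add $\rho\,2^{-M}B^{-n}$. This changes the cells $n+1,n+2,n+3$ from $6,6,6$ to $0,0,2^{h+2}-1$.
\end{itemize}
The stated old values are correct: those cells are not congruent to $1$ modulo $5$, and $u$ vanishes on them.
The stop is the last one of cell $n$, whose value is $6$ or $10$.
It is digit $M+jn-1$, and it is followed by the digits that a text requires.

A text of the stage is its body plus one of $2b_0$ \emph{prefixes}, chosen below.
A prefix occupies the first $M'=M-3j$ digits.

By Lemma~\ref{lem:pass}(b), the $t$-th one before the stop contributes the \emph{weight} $2^{D_t-tR}$ to $\Wst$, where $D_t$ is its distance from the stop.
Let $W^\infty$ be the sum of the weights for the pattern with the burst, without the junction, and continued periodically to the left forever.
It is rational, and it depends only on the type and on $a$.

Before the junction is applied, the upper one of cell $0$ has $t=1+2n+2G+h$ and $D_t=jn+1$.
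Put $\omega_0=2^{1-(h+1)R}$.
By $2R=(\alpha+1)j$ and \eqref{eq:next}, its weight is
\[
\omega=\omega_0B^{-\alpha n-(\alpha+1)G}=\omega_0B^{-n^+-\mu}.
\]
The junction doubles this weight.
The next four ones, in the cells $-1$ and $-2$, are the same in the text and in the pattern.
Each further one lowers the weight by a factor of at least $2^{R-2j}$.
So all earlier ones, together with the initial value of $W$, account for a discrepancy of at most $2^{-4R}\omega$.
This proves (ii).

From cell $0$ to the stop, the scale is doubled $tK-D_t-O(1)=\log_2(1/\omega)-2ht-O(1)$ times.
Since $t\le3n+h+1$, this proves (i).

The gap just before the stop is $2$ if cell $n$ is special, that is, if $a=0$, and it is $1$ otherwise.
This gives the first part of (iv).
For the second part, read the patterns backwards from the stop.
Every other pattern differs from that of $(\hub,0)$ within $\alpha/4$ cells, since $\mathcal D$ has positive elements.
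The two sums of weights then differ by at least $2^{-2\alpha R}/3$, which exceeds $10B^{-\mu}\ge10\omega$.

\subsection*{The choice of $\kappa$}
We work in the ring $\Z[1/2]$.
For a hub, sum the weights of the lower ones, of the upper ones, and of the shifts in the special cells.
This gives
\[
W^\infty_{\hub,a}\equiv\frac{2^{-hR}+\omega_0}{1-B^{-\alpha}}+\frac{\omega_0B^{-5a\alpha}}{1-B^{-\alpha b}}\pmod{\Z[1/2]} .
\]
For the spoke with residue $a$,
\[
\sum_{i\ge-2}u_iB^{-i}\equiv\frac{B^{-\alpha(1+5a)}(1-B^{-b})(1-B^{-\alpha})\sum_{d\in\mathcal D}B^d}{1-B^{-\alpha b}}\pmod{\Z[1/2]} .
\]
One period of that spoke has $\alpha b$ cells and $2\alpha b+2G_a$ ones.
So the binary expansion of $W^\infty_{\spoke,a}$ eventually has period $R(2\alpha b+2G_a)-j\alpha b=jb\pi_a$.

We require $\kappa\in\Z[1/2]$ to satisfy
\begin{align}
\kappa&\equiv-3\cdot2^{-M}\omega_0^{-1}B^{-\alpha}(1-B^{-b})(1-B^{-\alpha})\sum_{d\in\mathcal D}B^d &&\pmod{B^{\alpha b}-1},\label{eq:crt1}\\
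\kappa&\equiv0&&\pmod{B^{b\pi_a}-1}\quad\text{for all }a.\label{eq:crt2}
\end{align}
These congruences are pairwise compatible.
Indeed, $b\pi_a\equiv G_a\pmod\alpha$ is coprime to $\alpha$, so $\gcd(B^{\alpha b}-1,B^{b\pi_a}-1)$ divides $B^b-1$, and $B^b-1$ divides the right side of \eqref{eq:crt1}.
Put $E=j\alpha b+j\sum_ab\pi_a+q+j(\alpha+6)$.
By the Chinese remainder theorem, there is a solution $\kappa\in2^{-E}\Z$ with
\begin{equation}\label{eq:kappa}
\bigl|\kappa-2^{2h-q}\bigl(\theta_1-\tfrac12\rho B^{-\alpha}\bigr)\bigr|\le2^{-q}B^{-\alpha-6}.
\end{equation}

Define
\[
\Delta_{\hub,a}=\kappa W^\infty_{\hub,a}+3\cdot2^{-M}\sum_{i\ge-2}u_iB^{-i},\qquad \Delta_{\spoke,a}=\kappa W^\infty_{\spoke,a},
\]
where $u$ belongs to the spoke with residue $a$.
By \eqref{eq:crt1} and \eqref{eq:crt2}, these $2b_0$ numbers lie in $\Z[1/2]$.

They lie in fact in $2^{-M'}\Z$.
As $\alpha\to\infty$, we have $E=(1+o(1))j\alpha^2b^2/5$, while $M'\ge j\mu\ge(1-o(1))j\alpha^2b^2$.
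The weights in $W^\infty$ are periodic beyond the burst, that is, after at most $3\alpha+h+5$ ones.
So the exponent of $2$ in the denominator of $W^\infty$ is at most $R(3\alpha+h+5)<2j\alpha^2$, and for $\kappa W^\infty$ it is less than $M'$.
The series involving $u$ is $2^{-M'}$ times a rational with odd denominator.
This proves the assertion.
Also $|\Delta|<2^{-q-20}$ for each of these numbers $\Delta$.

\subsection*{The choice of $\gamma$}
We take
\[
\gamma=\gamma_1+2^{-M}\Bigl(4+\sum_{i\ge-2}c_iB^{-i}\Bigr),\qquad \gamma_1\in2^{-M'}\Z,
\]
and the prefixes are the $2b_0$ numbers $\gamma_1-\Delta$.
For every stage, $\gamma-\kappa W^\infty$ is then a prefix plus the pattern of the successor on the cells $i\ge-2$, with the junction applied.

Choose the first $q+7$ digits of $\gamma_1$ so that every continuation lies between $\theta_0-0.455\cdot2^{-q}$ and $\theta_0-0.435\cdot2^{-q}$.
The fractional part of $2^{q-2}\theta_0$ is $1/3$ or $2/3$.
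So every prefix shares its first $q-2$ digits with $\theta_0$: these are $h-1$ ones followed by $0101\cdots$.

Split the digits $q+8,\dots,M'$ into blocks with lengths between $h/10$ and $h/5$.
Choose the blocks of $\gamma_1$ from right to left, so that the corresponding block of each prefix is neither all zeros nor all ones.
Once the blocks to the right are fixed, each prefix excludes two values, and $2^{h/10}>4b_0$ values are available.
It follows that any prefix plus any body is a text.

Now \eqref{eq:gk} determines rational $\theta$, $r$ and $z$ from $\kappa$ and $\gamma$.
By \eqref{eq:kappa}, $|\theta-\theta_0|\le B^{-\alpha}$.
The range of $\gamma$ then gives $0.43\le2^qr\le0.46$, so $(r,z)$ is admissible.

It remains to prove (iii).
The definition of $M$ gives
\[
\kappa\omega=2\,(2^{q-2h}\kappa)\,2^{-M}B^{-(n^+-\alpha)} .
\]
By \eqref{eq:kappa} and $|\delta|\le2^{-4R}=B^{-2\alpha-2}$, the number $-\kappa\omega(1+\delta)$ is within $2^{-M}B^{-n^+-6}$ of
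\[
-2\theta_1\,2^{-M}B^{-(n^+-\alpha)}+\rho\,2^{-M}B^{-n^+}.
\]
These two terms are the burst and the marker of the successor.
Adding $\gamma-\kappa W^\infty$ gives (iii). \qed

\end{document}
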